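\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries\scshape A short proof of the existence of escaping orbits through filling disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Zheng and Ding proved that if $f$ is meromorphic and
$T(r,f)/(\log r)^5\to\infty$, then some point of the Julia set
escapes to infinity through a sequence of filling disks. We give a
short proof, with a slightly larger index, based on Ahlfors' area
inequality and Jensen's formula.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 37F10, 30D05, 30D35.

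\vspace{.08in}\noindent\textbf{Keywords}: Meromorphic function;
Julia set; Escaping set; Filling disk; Spherical area.

\section{Introduction and Main Results}

A transcendental meromorphic function has orbits that tend to
infinity. Unless it grows very slowly, it also has singular
directions, near which it takes nearly every value. This note
concerns the existence of an orbit that follows those directions. We
first fix the notation.

Let $f$ be transcendental and meromorphic in $\mathbb C$, with
iterates $f^n$. The Fatou set $F(f)$ is the largest open set on which
the iterates are defined and form a normal family. The Julia set
$J(f)=\hat{\mathbb C}\setminus F(f)$ is closed and infinite, and
$f^{-1}(J(f))\subset J(f)$; see \cite{bergweiler}. The escaping set
$I(f)$ consists of the points whose iterates are all defined and tend
to $\infty$. That it meets $J(f)$ was shown by Eremenko
\cite{eremenko} for entire $f$ and by Dom\'inguez \cite{dominguez} in
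general.

We write $T(r,f)=m(r,f)+N(r,f)$ for the Nevanlinna characteristic
\cite{hayman}, and $\lambda(f)=\liminf_{r\to\infty}\log T(r,f)/\log r$
for the lower order. Distances on the sphere are measured by
$$\chi(a,b)=\frac{|a-b|}{\sqrt{1+|a|^2}\sqrt{1+|b|^2}},\qquad
\chi(a,\infty)=\frac1{\sqrt{1+|a|^2}}.$$
The open Euclidean disk with center $\zeta$ and radius $\rho$ is
$B(\zeta,\rho)$, and $kB(\zeta,\rho)$ means $B(\zeta,k\rho)$.

\begin{definition}
A disk $D$ is a \emph{filling disk} of $f$ with index $m$ if the
values that $f$ takes fewer than $m$ times in $D$ can be covered by
two spherical disks of radius at most $e^{-m}$.
\end{definition}

A ray from the origin is a \emph{Borel direction} of order at least
$\lambda>0$ if, in each open sector around it, the $b$-points of $f$
have exponent of convergence at least $\lambda$ for all but at most
two values $b$. Qiao \cite{qiao} connected these rays with iteration
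as follows.

\begin{lettertheorem}\label{thmA}
Suppose that $0<\lambda(f)<\infty$ and
$\log T(2r,f)=O(\log T(r,f))$. Then for some $a\in I(f)\cap J(f)$,
all limit points of $\{\arg f^n(a)\}$ give Borel directions of order
at least $\lambda(f)$.
\end{lettertheorem}

Zheng and Ding removed the regularity condition by proving the next
result, the first main theorem of their paper \cite[Theorem 1.3]{ZD}.

\begin{lettertheorem}\label{thmB}
Suppose that $T(r,f)/(\log r)^5\to\infty$. Then there are
$a\in I(f)\cap J(f)$, numbers $R_n$ with $R_{n+1}>R_n^3$, and points
$z_n$ with $3R_n\geq|z_n|\to\infty$, such that for every $n$ the disk
$B(z_n,8\pi|z_n|/\log\log R_n)$ contains $f^n(a)$ and is a filling
disk with index
$$c^*\frac{T(R_n,f)}{(\log\log R_n)^2(\log R_n)^3}.$$
Here $c^*>0$ is an absolute constant.
\end{lettertheorem}

Our purpose is a simpler proof of Theorem \ref{thmB}. It yields a
little more.

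\begin{theorem}\label{main}
Let $f$ be a transcendental meromorphic function with
$T(r,f)\geq(\log r)^5$ for all large $r$. Then there are
$a\in I(f)\cap J(f)$, numbers $R_n\geq e^e$ with $R_{n+1}\geq R_n^4$,
and points $z_n$ with $R_n\geq|z_n|\to\infty$, such that for every
$n\geq0$ the disk
$$\Gamma_n=B\Bigl(z_n,\frac{3|z_n|}{\log\log R_n}\Bigr)$$
contains $f^n(a)$ and is a filling disk with index
$m_n=T(R_n,f)/(\log R_n)^3$.
\end{theorem}

A filling disk remains one when the disk is enlarged or the index is
lowered. Hence Theorem \ref{main} contains Theorem \ref{thmB}, with
$c^*=1$.

As in \cite{qiao,ZD}, we construct filling disks each of which is
covered by the image of the preceding one. The difficulty is that the
next disk may contain a value $w$ omitted in the present one. The
proof in \cite{ZD} rests on an existence theorem for filling disks
\cite[Lemma 3.4]{yang} and on an annulus covering theorem derived
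from the hyperbolic metric \cite[Theorem 2.2]{zheng}. Both are applied
to $f(z+w)-w$, and the characteristic and the exceptional disks of
that function must then be compared with those of $f$.

We need neither theorem and neither comparison. Instead we observe
that, away from the poles, Jensen's formula prevents spherical area
from concentrating near $w$. A small disk about $w$ can therefore be
discarded, and the pigeonhole principle finds the next filling disk
in what remains.

Locating filling disks by spherical area is classical; see for
instance \cite{tsuji}. The use of a pole to cover a neighborhood of
$\infty$ is as in \cite{dominguez} and \cite{ZD}, and the final
compactness argument is that of \cite[Lemma 1]{RS}.

\section{Proof of the Main Result}

\subsection{Some Lemmas}

For a meromorphic function $g$, let
$$\mu_g(X)=\frac1\pi\iint_X\frac{|g'|^2}{(1+|g|^2)^2}\,{\rm d}x\,{\rm d}y,$$
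and put $\mu=\mu_f$. Away from the poles of $g$ we have
$\Delta\log(1+|g|^2)=4\pi\mu_g$ as measures. We use two standard
facts. The first is the Ahlfors--Shimizu formula
\cite[Chapter 1]{hayman}
\begin{equation}\label{AS}
T(R,f)=\int_1^R\mu(B(0,t))\,\frac{{\rm d}t}{t}+O(1).
\end{equation}
The second is Ahlfors' inequality in its integrated form; see Tsuji
\cite{tsuji}.

\begin{lemma}\label{ahlfors}
There is an absolute constant $C_1$ such that, if $g$ is meromorphic
in a disk $U$ and takes the values $0,1,\infty$ at most $n$ times in
total, then $\mu_g(\frac34U)\leq n+C_1$.
\end{lemma}

To recall why, take $U=B(0,1)$ and $s(r)=\mu_g(B(0,r))$, and let
$\ell(r)$ be the spherical length of the image of $|z|=r$. Ahlfors'
second fundamental theorem \cite[Chapter 5]{hayman} states that
$s\leq n+c\ell$ with $c$ absolute, and the Schwarz inequality gives
$\ell^2\leq2\pi^2s'$. If $s(3/4)>n$, integrating
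$1\leq2\pi^2c^2s'/(s-n)^2$ over $(3/4,1)$ gives
$s(3/4)-n\leq8\pi^2c^2$.

The next lemma is an area form of a classical estimate of Valiron and
Milloux (cf.\ \cite[Chapter 3]{yang}).

\begin{lemma}\label{fill}
There is an absolute constant $C_0$ with the following property. Let
$D$ be a disk with $\mu(D)\geq C_0m$, where $m\geq1$. Then among any
three values with mutual spherical distances at least $e^{-m}$, one
is taken by $f$ at least $m$ times in $2D$. In particular, $2D$ is a
filling disk with index $m$.
\end{lemma}

\begin{proof}
Suppose that three such values are each taken fewer than $m$ times.
After an affine change of variable and a rotation of the sphere,
$D=B(0,1)$ and the values are $\alpha,\beta,\infty$. Then
$|\alpha|,|\beta|\leq e^m$ and $|\alpha-\beta|\geq e^{-m}$. For
$g=(f-\alpha)/(\beta-\alpha)$, each of $1+|f|$ and $1+|g|$ is
therefore at most $2e^{2m}$ times the other. So the function
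$$v=\log\frac{1+|f|^2}{1+|g|^2},$$
which is smooth also at the poles, satisfies
$|v|\leq4m+\log8\leq7m$ and $\Delta v=4\pi(\mu-\mu_g)$. Fix a smooth
$\varphi$ with $0\leq\varphi\leq1$, equal to $1$ on $D$ and supported
in $\frac32D$. Green's formula and Lemma \ref{ahlfors} give
$$\mu(D)\leq\int\varphi\,{\rm d}\mu_g
+\frac1{4\pi}\iint v\,\Delta\varphi\,{\rm d}x\,{\rm d}y
\leq3m+C_1+m\|\Delta\varphi\|_{L^1}.$$
This is a contradiction if $C_0=4+C_1+\|\Delta\varphi\|_{L^1}$.

Thus a maximal $e^{-m}$-separated set of values taken fewer than $m$
times in $2D$ has at most two points. The spherical disks of radius
$e^{-m}$ about them cover all such values.
\end{proof}

We now show that area cannot concentrate away from the poles.

\begin{lemma}\label{jensen}
Let $|w|\geq2$ and $0<\delta<\varepsilon\leq1/4$. If $f$ has no pole
in $B(w,2\varepsilon|w|)$, then
$$\mu(B(w,\delta))\leq
\frac{2\,(T(2|w|,f)+1)}{\varepsilon^2\log(\varepsilon/\delta)}.$$
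\end{lemma}

\begin{proof}
Put $u=\frac12\log(1+|f|^2)\geq0$ and $\rho=\varepsilon|w|$. For
$\rho<s<2\rho$, Jensen's formula shows that the mean of $u$ on
$|z-w|=s$ is
$$u(w)+\int_0^s\mu(B(w,t))\,\frac{{\rm d}t}{t}
\geq\mu(B(w,\delta))\log\frac\varepsilon\delta.$$
These circles fill an annulus of area $3\pi\varepsilon^2|w|^2$
contained in $\{1\leq|z|\leq2|w|\}$. For $1\leq r\leq2|w|$, the mean
of $u$ on $|z|=r$ is at most $m(r,f)+1\leq T(2|w|,f)+1$. Comparing
the integrals of $u$ over the two annuli, we obtain
\[3\pi\varepsilon^2|w|^2\,\mu(B(w,\delta))\log\frac\varepsilon\delta
\leq4\pi|w|^2\,(T(2|w|,f)+1).\qedhere\]
\end{proof}

From now on $f$ is as in Theorem \ref{main}, and ``large'' means
larger than a bound depending only on $f$. For large $R$ write
$L=\log R$, $T=T(R,f)$ and
$$\varepsilon=\frac1{\log L},\qquad
\delta=\delta(R)=\exp(-L^{3/2}),\qquad
h(R)=\frac T{L^3}\geq L^2.$$
Call a disk $D=B(\zeta,\rho)$ \emph{$R$-heavy} if
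$$|\zeta|\leq R,\qquad\rho\leq\varepsilon|\zeta|,\qquad
\mu(D)\geq C_0h(R).$$
For such a disk, $2D$ is a filling disk with index $h(R)$ by Lemma
\ref{fill}, and
\begin{equation}\label{where}
\overline{2D}\subset\{z:\ |\zeta|/2\leq|z|<2|\zeta|\}\subset B(0,2R).
\end{equation}
Since $\mu(B(0,2|\zeta|))\geq C_0L^2$ and $\mu$ is finite on bounded
sets, it follows that
\begin{equation}\label{far}
{\rm dist}(0,\overline{2D})\to\infty\quad\text{as }R\to\infty,
\text{ uniformly over $R$-heavy disks }D.
\end{equation}

\begin{lemma}\label{avoid}
Suppose that, for all large $R$, no $R$-heavy disk $D$ has a pole of
$f$ in $2D$. Then for all large $R$ and every $w$ with $|w|\leq R/2$,
there is an $R$-heavy disk $D$ with
${\rm dist}(w,\overline{2D})\geq\delta(R)/2$.
\end{lemma}

\begin{proof}
We first claim that, uniformly for $|w|\leq R/2$,
\begin{equation}\label{small}
\mu(B(w,\delta))=o(T/L)\qquad(R\to\infty).
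\end{equation}
This is clear when $\mu(B(w,\delta))<C_0h(R)$. Otherwise $|w|\geq2$,
because $C_0h(R)>\mu(B(0,3))$, and the larger disk
$B(w,\varepsilon|w|)$ is $R$-heavy. Its double contains no pole, so
Lemma \ref{jensen} gives $\mu(B(w,\delta))=O(T(\log L)^2/L^{3/2})$.
This proves \eqref{small}.

Put $d(z)=\min\{|z|,|z-w|\}$ and
$X=\{z\in B(0,R):\ d(z)\geq\delta\}$. By \eqref{AS},
$T\leq L\,\mu(B(0,R))+O(1)$. Applying \eqref{small} at $0$ and at
$w$, we get $\mu(X)\geq T/(2L)$.

Split $X$ into the $O(L^{3/2})$ layers $\{z\in X:\ t\leq d(z)<2t\}$,
where $t=\delta,2\delta,4\delta,\dots$ and $t<R$. Each layer lies in
$B(0,2t)\cup B(w,2t)$. Hence a maximal $\varepsilon t$-separated
subset of it has $O(\varepsilon^{-2})$ points $\zeta$, and the disks
$B(\zeta,\varepsilon t)$ cover the layer. Among all these disks there
is one, say $D=B(\zeta,\varepsilon t)$, with
\begin{equation}\label{pigeon}
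\mu(D)\geq\frac{c\,T}{L^{5/2}(\log L)^2}\geq C_0h(R),
\end{equation}
where $c>0$ is absolute. Since $t\leq|\zeta|<R$, this disk is
$R$-heavy. Since $|\zeta-w|\geq t$, we have
${\rm dist}(w,\overline{2D})\geq(1-2\varepsilon)t\geq\delta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We construct large numbers $R_n$ and $R_n$-heavy disks $D_n$ such that
\begin{equation}\label{chain}
R_{n+1}\geq R_n^4,\qquad\overline{2D_{n+1}}\subset f(2D_n)\qquad(n\geq0).
\end{equation}

{\bf Case A.}\ For arbitrarily large $R$, some $R$-heavy disk has a
pole of $f$ in its double. We use only such disks. Then $f(2D_n)$ is
a neighborhood of $\infty$, so by \eqref{far} any such $D_{n+1}$ with
$R_{n+1}$ sufficiently large satisfies \eqref{chain}.

{\bf Case B.}\ Otherwise Lemma \ref{avoid} applies, and it provides
$D_0$ for any large $R_0$. Given $D_n$, put $S=R_n$ and
$$E=B(0,8S^4)\setminus f(2D_n).$$
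In $2D_n$ the function $f$ omits $\infty$ and all points of $E$, and
$\chi(w,\infty)\geq(1+64S^8)^{-1/2}\geq e^{-h(S)}$ for $w\in E$. By
Lemma \ref{fill}, any $w,w'\in E$ satisfy $\chi(w,w')<e^{-h(S)}$. As
$S$ is large, this gives
\begin{equation}\label{diam}
|w-w'|\leq(1+64S^8)\,e^{-(\log S)^2}<\tfrac12\,\delta(4S^4).
\end{equation}
If $E$ does not meet $B(0,2S^4)$, apply Lemma \ref{avoid} with
$R=R_{n+1}=S^4$ and $w=0$. If it does, apply the lemma with
$R=R_{n+1}=4S^4$ and a point $w\in E\cap B(0,2S^4)$. Let $D_{n+1}$ be
the resulting disk. By \eqref{where} and \eqref{diam}, in either case
$\overline{2D_{n+1}}$ lies in $B(0,8S^4)$ and misses $E$. This proves
\eqref{chain}.

\medskip
It remains to find the orbit. Fix three distinct points of $J(f)$. In
both cases we may start with $R_0$ so large that their mutual
spherical distances exceed $e^{-(\log R_0)^2}$. By Lemma \ref{fill},
each $f(2D_n)$ contains one of them. Since
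$f^{-1}(J(f))\subset J(f)$, the compact sets
$K_n=\overline{2D_n}\cap J(f)$ are nonempty, and \eqref{chain} gives
$K_{n+1}\subset f(K_n)$. The sets
$$\{z\in K_0:\ f^k(z)\in K_k\text{ for }1\leq k\leq n\},\qquad n\geq1,$$
are therefore nonempty, compact and decreasing. Let $a$ be a common
point. Then $a\in J(f)$, and $a\in I(f)$ by \eqref{far}.

Finally, let $z_n$ be the center of $D_n$. Then
$R_n\geq|z_n|\to\infty$ and $f^n(a)\in\overline{2D_n}\subset\Gamma_n$.
As $\Gamma_n$ contains $2D_n$, it is a filling disk with index
$h(R_n)=m_n$. Theorem \ref{main} is proved. \qed

\section{Remarks}

The exponent $5$ can be replaced by any $p>3$. Suppose that
$T(r,f)\geq(\log r)^p$ for large $r$, write $p=3+4\eta$, and take
$$\delta(R)=\exp(-L^{1+\eta}),\qquad
h(R)=\frac T{L^{2+2\eta}}\geq L^{1+2\eta}.$$
Apart from $h(R)\to\infty$, the exponents enter in three places. For
\eqref{small}, both $h(R)$ and $T(\log L)^2/L^{1+\eta}$ are $o(T/L)$.
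In \eqref{pigeon}, the lower bound becomes
$cT/(L^{2+\eta}(\log L)^2)$, which exceeds $C_0h(R)$. In Case B, both
$\log S$ and $\log(1/\delta(4S^4))$ are $o(h(S))$. So Theorem
\ref{main} holds under this hypothesis with index
$m_n=T(R_n,f)/(\log R_n)^{(p+1)/2}$.

As noted in \cite{ZD}, a result of this kind gives the conclusion of
Theorem \ref{thmA} whenever $\lambda(f)>0$. Indeed, let $\theta$ be a
limit point of $\{\arg f^n(a)\}$. Every open sector around
$\arg z=\theta$ contains infinitely many $\Gamma_n$. Among any three
distinct values, one is taken at least $m_n$ times in infinitely many
of these disks. It remains to note that $\Gamma_n\subset B(0,2R_n)$
and $\liminf_{n\to\infty}\log m_n/\log R_n\geq\lambda(f)$.

\begin{thebibliography}{99}

\bibitem{bergweiler}
W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer.
Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem{dominguez}
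P. Dom\'inguez, \emph{Dynamics of transcendental meromorphic
functions}, Ann. Acad. Sci. Fenn. Math. \textbf{23} (1998), 225--250.

\bibitem{eremenko}
A. E. Eremenko, \emph{On the iteration of entire functions},
Dynamical Systems and Ergodic Theory, Banach Center Publ. 23, Polish
Scientific Publishers, Warsaw, 1989, 339--345.

\bibitem{hayman}
W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford,
1964.

\bibitem{qiao}
J. Y. Qiao, \emph{Borel directions and iterated orbits of meromorphic
functions}, Bull. Austral. Math. Soc. \textbf{61} (2000), 1--9.

\bibitem{RS}
P. J. Rippon and G. M. Stallard, \emph{Slow escaping points of
meromorphic functions}, Trans. Amer. Math. Soc. \textbf{363} (2011),
4171--4201.

\bibitem{tsuji}
M. Tsuji, \emph{On Borel's directions of meromorphic functions of
finite order, I}, T\^ohoku Math. J. (2) \textbf{2} (1950), 97--112.

\bibitem{yang}
L. Yang, \emph{Value Distribution Theory}, Springer-Verlag, Berlin;
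Science Press, Beijing, 1993.

\bibitem{zheng}
J. H. Zheng, \emph{Hyperbolic metric and multiply connected wandering
domains of meromorphic functions}, Proc. Edinburgh Math. Soc.
\textbf{60} (2017), 787--810.

\bibitem{ZD}
J. H. Zheng and J. Ding, \emph{On the iterations and the argument
distribution of meromorphic functions}, arXiv:1912.12005 (2019). A
journal version appeared in 2024; the numbering and comparisons here
refer to the arXiv version.

\end{thebibliography}
\end{document}
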